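\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\xR{{\mathbb R}}
\def\xP{{\mathbb P}}
\def\xE{{\mathbb E}}
\def\xLtwo{{{\rm L}^2}}
\def\xHone{{{\rm H}^1}}
\def\xOp{{\mathcal{L}^{0,1}}}
\def\xHS{{\mathcal{L}_2^{0,1}}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}
\title{A short proof of the exit time estimates for solitons of the
Korteweg-de Vries equation with small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Bouard and Gautier estimated the probability that an additive noise of
amplitude $\epsilon$ destroys a Korteweg-de Vries soliton before time $T$.
Its logarithm is of order $-1/(\epsilon^2T)$ if the velocity and position are
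modulated, and is bounded below by a quantity of order $-1/(\epsilon^2T^3)$ if
they are not. We give a short proof of these results. Both lower bounds come
from one explicit shift of the noise and Gronwall's lemma in $\xLtwo$, with no
large deviation principle. The upper bound comes from one conserved functional
and one martingale. The proof also shows that the rate for the modulated
soliton is quadratic in the size of the neighborhood.
\end{abstract}

\section{Introduction}\label{s1}

The Korteweg-de Vries (KdV) equation
$\partial_tu+\partial_x^3u+\partial_x(u^2)=0$ on the real line has the soliton
solutions $\varphi_c(x-ct)$, $c>0$, where
$\varphi_c(x)=\frac{3c}{2}\cosh^{-2}(\sqrt{c}\,x/2)$. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and the inner product of $\xLtwo(\xR)$. The
profiles satisfy
\begin{equation}\label{profile}
-\varphi_c''+c\varphi_c-\varphi_c^2=0,\qquad \|\varphi_c\|^2=6c^{3/2}.
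\end{equation}
We fix $c_0>0$ and set
$$\varphi=\varphi_{c_0},\qquad \psi=\partial_c\varphi_c|_{c=c_0},\qquad
m=(\varphi,\psi)=\tfrac92\sqrt{c_0}>0.$$
The functions $\varphi$ and $\psi$ are even and $\varphi'$ is odd. Since the
work of Benjamin \cite{Be}, the stability of the soliton in $\xHone$ has been
derived from the conservation of the mass and the Hamiltonian,
$$\mathbf{M}(u)=\frac12\|u\|^2,\qquad
\mathbf{H}(u)=\frac12\|\partial_xu\|^2-\frac13\int_{\xR}u^3dx.$$

Neither quantity is conserved by the randomly forced equation
\begin{equation}\label{spde}
du+\left(\partial_x^3u+\partial_x(u^2)\right)dt=\epsilon\,dW,\qquad u(0)=\varphi.
\end{equation}
Here $W=\Phi B$, where $B=\sum_i\beta_ie_i$ is a cylindrical Wiener process on
$\xLtwo$, $(e_i)$ is an orthonormal basis, and $\Phi$ is Hilbert-Schmidt from
$\xLtwo$ to $\xHone$. The Hilbert-Schmidt and operator norms of $\Phi$ are
denoted by $\|\Phi\|_{\xHS}$ and $\|\Phi\|_{\xOp}$. As in \cite{dBG}, the
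lower bounds concern the operators
\begin{equation}\label{op}
\Phi_n=A_n^{-1/2},\qquad A_n=I-\Delta+\frac1n(x^2I-\Delta)^k,
\end{equation}
with $k$ a fixed integer, large enough for $\|\Phi_n\|_{\xHS}$ to be finite.
Since $A_n\ge I-\Delta$, we have $\|\Phi_n\|_{\xOp}\le1$. A superscript $n$
indicates that $\Phi=\Phi_n$.

We use two basic facts about \eqref{spde}, due to de Bouard and Debussche
\cite{dBD1,dBD2}. First, it has a global adapted mild solution $u$ with paths
continuous in $\xHone$; in particular \eqref{spde} holds in ${\rm H}^{-2}$.
Second, for $G=\mathbf{M}$ and $G=\mathbf{H}$, the conservation laws become
\begin{equation}\label{ito}
G(u(t))=G(\varphi)+\epsilon\int_0^tG'(u)\,dW
+\frac{\epsilon^2}{2}\int_0^t\sum_iG''(u)(\Phi e_i,\Phi e_i)\,ds.
\end{equation}

The persistence of the soliton is measured by two exit times. The first one is
$$\tilde\tau_\alpha^\epsilon
=\inf\left\{t\ge0:\ \|u(t,\cdot+c_0t)-\varphi\|_{\xHone}\ge\alpha\right\}.$$
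For the second one, the velocity and position are adjusted so that
\begin{equation}\label{mod}
u(t,\cdot+x^\epsilon(t))=\varphi_{c^\epsilon(t)}+\eta(t),\qquad
(\eta(t),\varphi)=(\eta(t),\varphi')=0.
\end{equation}
At the soliton, the Jacobian of the two constraints with respect to $(c,x)$ is
${\rm diag}(-m,\|\varphi'\|^2)$. The implicit function theorem thus gives
$\alpha_0=\alpha_0(c_0)>0$ and continuous adapted processes
$(c^\epsilon,x^\epsilon)$, starting from $(c_0,0)$, which satisfy \eqref{mod}
up to and including the stopping time
$$\tau_\alpha^\epsilon=\inf\left\{t\ge0:\
\max\left(|c^\epsilon(t)-c_0|,\|\eta(t)\|_{\xHone}\right)\ge\alpha\right\},
\qquad\alpha\le\alpha_0.$$
This definition is taken from \cite{dBD2}, where the remainder is written
$\epsilon\eta^\epsilon$ and where $\xP(\tau_\alpha^\epsilon\le T)$ is shown to
be $O(\epsilon^2T)$. De Bouard and Gautier then obtained the following
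exponential estimates; see Propositions 2.2, 3.1 and 3.4 and Corollary 3.3 in
the arXiv version of \cite{dBG}.

\begin{thrm}\label{main}
If $\alpha_0$ is small enough and $0<\alpha\le\alpha_0$, there are positive
constants $C_1,C_2,C_3$, depending only on $\alpha$ and $c_0$, such that the
following holds for all $T>0$.
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{n\to\infty}\liminf_{\epsilon\to0}
\epsilon^2\log\xP(\tilde\tau_\alpha^{n,\epsilon}\le T)\ge-C_1/T^3$.
\item[(ii)] If $\epsilon^2T$ is small enough, depending on $\alpha$, $c_0$ and
$\|\Phi\|_{\xHS}$, then
$$\xP(\tau_\alpha^\epsilon\le T)\le
\exp\left(-\frac{C_2}{\epsilon^2T\|\Phi\|_{\xOp}^2}\right).$$
In particular $\displaystyle\limsup_{n\to\infty}\limsup_{\epsilon\to0}
\epsilon^2\log\xP(\tau_\alpha^{n,\epsilon}\le T)\le-C_2/T$.
\item[(iii)] $\displaystyle\liminf_{n\to\infty}\liminf_{\epsilon\to0}
\epsilon^2\log\xP(\tau_\alpha^{n,\epsilon}\le T)\ge-C_3/T$.
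\end{itemize}
\end{thrm}

The powers of $T$ correspond to the time scales $\epsilon^{-2/3}$ and
$\epsilon^{-2}$. In \cite{dBG}, (i) and (iii) are deduced from a sample path
large deviation principle. That principle requires the continuity of the
solution with respect to the stochastic convolution, in the spaces of the
well-posedness theory. Two control problems are then studied for the limit
operator $(I-\Delta)^{-1/2}$, and continuity is used again to return to
$\Phi_n$. Part (ii) is deduced from two coupled inequalities of \cite{dBD2}
for the velocity and the remainder, and from tail estimates for three
stochastic integrals. The same scheme is applied to a multiplicative noise in
\cite{dBD3}. Finer results for such noises, in weighted spaces, are given in
\cite{WH,HZ}.

In this paper we prove Theorem \ref{main} directly from \eqref{ito}. We need
neither the large deviation principle, which we do not reprove, nor the
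inequalities of \cite{dBD2}. The lower bounds rest on two observations. An
accelerating soliton is a Schwartz function, so it can be produced
\emph{exactly} by a control in the range of $\Phi_n$. Moreover, both exits can
be detected in $\xLtwo$, where the distance to a smooth path is controlled by
an integration by parts. For the upper bound, we add the squared deviation of
the mass to the usual Lyapunov functional. The sum controls the velocity and
the remainder at once, and only one martingale has to be estimated.

Several ingredients are borrowed. Solitons with an affine velocity are already
the test paths of \cite{dBG}. Shifting the noise is the classical way to bound
a small probability from below \cite{FW}, and the $\xLtwo$ estimate is the
classical uniqueness argument for KdV \cite{BS}. A shift is combined with
weak-strong uniqueness in \cite{GHW}, for the Navier-Stokes equations.
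Penalizing the mass is a known device in deterministic stability theory
\cite{St,NP}, and the coercivity of the linearized operator, whose proof we
include, goes back to \cite{Be,We,BSS}. The fact that an energy deficit has a
small quadratic variation near the soliton is also used in \cite{HZ}.

\section{Change of measure and exit from a neighborhood of the soliton}\label{s2}

Both lower bounds follow from the next result, which bounds the cost of
raising the velocity by $b$ at a constant rate over $[0,T]$. We set
$\Gamma(b)=\max_{c_0\le c\le c_0+b}\|\partial_c\varphi_c\|_{\xHone}^2$.

\begin{thrm}\label{shift}
For all positive $T$, $b$ and $\alpha$, the event
$$E_{b,\alpha}=\left\{\left\|u^n(T)
-\varphi_{c_0+b}\left(\cdot-c_0T-bT/2\right)\right\|<\alpha\right\}$$
satisfies
$$\liminf_{n\to\infty}\liminf_{\epsilon\to0}\epsilon^2\log\xP(E_{b,\alpha})
\ge-\Gamma(b)\frac{b^2}{T}.$$
\end{thrm}

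\begin{proof}
Let $c(t)=c_0+bt/T$, $y(t)=\int_0^tc(s)ds$ and
$v(t,x)=\varphi_{c(t)}(x-y(t))$. We write $u=u^n$ and $w=u-v$, so that
$w(0)=0$ and $E_{b,\alpha}=\{\|w(T)\|<\alpha\}$. By \eqref{profile},
$$\partial_tv+\partial_x^3v+\partial_x(v^2)=f,\qquad
f(t,x)=\frac bT\,\partial_c\varphi_c|_{c=c(t)}(x-y(t)).$$
The map $t\mapsto f(t)$ is continuous into the Schwartz space. We may
therefore set $h=A_n^{1/2}f$, and then $\Phi_nh=f$. By \eqref{op},
\begin{equation}\label{cost}
J_n:=\int_0^T\|h\|^2dt=\int_0^T(A_nf,f)\,dt
\ \underset{n\to\infty}{\longrightarrow}\
\int_0^T\|f\|_{\xHone}^2dt\le\Gamma(b)\frac{b^2}{T}.
\end{equation}

Fix $n$, and let $\widetilde\xP$ be the probability with density
$$Z=\exp\left(\frac1\epsilon\int_0^T(h,dB)-\frac{J_n}{2\epsilon^2}\right)$$
with respect to $\xP$. By Girsanov's theorem,
$\widetilde W(t)=W(t)-\epsilon^{-1}\int_0^tf\,ds$ is a Wiener process on
$[0,T]$ under $\widetilde\xP$. Since $h$ is deterministic,
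$\xE Z^2=e^{J_n/\epsilon^2}$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
\xP(E_{b,\alpha})\ge\widetilde\xP(E_{b,\alpha})^2\,e^{-J_n/\epsilon^2}.
\end{equation}
By \eqref{cost} and \eqref{cs}, it is enough to show that
$\widetilde\xP(E_{b,\alpha})\to1$ as $\epsilon\to0$.

Let $\sigma_n=\sum_i\|\Phi_ne_i\|^2$. From \eqref{ito} for the mass and from
the equations for $u$ and $v$, we get
\begin{align*}
d\|u\|^2&=2\epsilon(u,dW)+\epsilon^2\sigma_n\,dt,\qquad d\|v\|^2=2(v,f)\,dt,\\
d(u,v)&=(u^2-2uv,\partial_xv)\,dt+(u,f)\,dt+\epsilon(v,dW).
\end{align*}
As $(v^2,\partial_xv)=0$, these combine into
$$d\|w\|^2=-2(w^2,\partial_xv)\,dt+2\epsilon(w,d\widetilde W)
+\epsilon^2\sigma_n\,dt.$$
We stop at $\theta=T\wedge\inf\{t:\|w(t)\|\ge\alpha\}$, so that the stochastic
integral is a $\widetilde\xP$-martingale. Taking expectations and applying
Gronwall's lemma, we obtain
$$\alpha^2\,\widetilde\xP(E_{b,\alpha}^c)\le\widetilde\xE\|w(\theta)\|^2
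\le\epsilon^2\sigma_nT\exp\Big(2T\sup_{[0,T]\times\xR}|\partial_xv|\Big),$$
which tends to zero with $\epsilon$.
\end{proof}

The accelerated soliton is ahead of the deterministic one by $bT/2$ at time
$T$. For large $T$, an increment $b$ of order $\alpha/T$ is therefore enough
to separate them.

\begin{prpstn}\label{p1}
If $\alpha_0$ is small enough, there is $C=C(c_0)$ such that, for all
$\alpha\le\alpha_0$ and $T>0$,
$$\liminf_{n\to\infty}\liminf_{\epsilon\to0}\epsilon^2
\log\xP(\tilde\tau_\alpha^{n,\epsilon}\le T)
\ge-\frac{C\alpha^2}{T(2+T)^2}\ge-\frac{C\alpha^2}{T^3}.$$
\end{prpstn}

\begin{proof}
In $\xLtwo$ we have
$\varphi_{c_0+b}(\cdot-y)-\varphi=b\psi-y\varphi'+O(b^2+y^2)$, and $\psi$ and
$\varphi'$ are nonzero and orthogonal. Hence there are $\gamma,r>0$, depending
only on $c_0$, such that
$$\|\varphi_{c_0+b}(\cdot-y)-\varphi\|\ge\gamma(b+y)
\qquad\mbox{for } b,y\ge0,\ b+y\le r.$$
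Assume that $\alpha_0\le\gamma r/2$ and choose $b$ so that
$\gamma(b+bT/2)=2\alpha$. On $E_{b,\alpha}$ the triangle inequality gives
$\|u^n(T,\cdot+c_0T)-\varphi\|>\alpha$, and thus
$\tilde\tau_\alpha^{n,\epsilon}\le T$. Theorem \ref{shift} yields the result
with $C=16\,\Gamma(r)/\gamma^2$.
\end{proof}

This proves part (i) of Theorem \ref{main}.

\section{Exit from a neighborhood of the modulated soliton}\label{s3}

We begin with the upper bound. Let $Q=\mathbf{H}+c_0\mathbf{M}$ and
$$F(u)=Q(u)-Q(\varphi)
+\frac1m\left(\mathbf{M}(u)-\mathbf{M}(\varphi)\right)^2.$$
The functional $F$ is a continuous polynomial on $\xHone$ and is invariant
under translations. We denote by $\|\cdot\|_*$ the norm of a linear or
bilinear form on $\xHone$.

\begin{lmm}\label{well}
If $\alpha_0$ is small enough, there are $\nu,K>0$, depending only on $c_0$,
with the following property. Let $g=\varphi_c+\eta$, where
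$(\eta,\varphi)=(\eta,\varphi')=0$ and
$\rho:=\max(|c-c_0|,\|\eta\|_{\xHone})\le\alpha_0$. Then
$$F(g)\ge2\nu\rho^2,\qquad\|F'(g)\|_*\le K\rho,\qquad\|F''(g)\|_*\le K.$$
\end{lmm}

\begin{proof}
We have $F(\varphi)=0$, and $F'(\varphi)=0$ by \eqref{profile}. Also
\begin{equation}\label{exp}
g-\varphi=\eta+(c-c_0)\psi+O(\rho^2)\quad\mbox{in }\xHone.
\end{equation}
Since $F''$ is bounded on bounded sets, the last two bounds follow. Next,
$$F''(\varphi)(z,z)=(Lz,z)+\frac2m(\varphi,z)^2,\qquad
L=-\partial_x^2+c_0-2\varphi,$$
where $(Lz,z)$ is understood as a quadratic form on $\xHone$. Differentiating
\eqref{profile} gives $L\varphi'=0$ and $L\psi=-\varphi$. As
$(\eta,\varphi)=0$, we deduce that for every real $a$
\begin{equation}\label{split}
\left(L(\eta+a\psi),\eta+a\psi\right)=(L\eta,\eta)-ma^2,\qquad
(\varphi,\eta+a\psi)=ma.
\end{equation}
Taylor's formula, \eqref{exp} and \eqref{split} now give
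$$F(g)=\frac12(L\eta,\eta)+\frac m2(c-c_0)^2+O(\rho^3).$$
It remains to check the classical fact that $(L\eta,\eta)$ controls
$\|\eta\|_{\xHone}^2$.

The essential spectrum of $L$ is $[c_0,\infty)$, and its eigenfunction
$\varphi'$ has exactly one zero. By Sturm's oscillation theorem, the spectrum
consists of a simple negative eigenvalue with an eigenfunction $\chi>0$, the
simple eigenvalue $0$, and a subset of $[\mu,\infty)$ for some $\mu>0$. Since
$(\psi,L\chi)=-(\varphi,\chi)\ne0$, we have $(\psi,\chi)\ne0$. We may thus
choose $a$ so that $z=\eta+a\psi$ is orthogonal to $\chi$. It is also
orthogonal to $\varphi'$, so by \eqref{split}
$$(L\eta,\eta)=(Lz,z)+ma^2\ge\mu\|z\|^2+ma^2\ge\mu'\|z-a\psi\|^2
=\mu'\|\eta\|^2$$
for some $\mu'=\mu'(c_0)>0$. Finally,
$\|\partial_x\eta\|^2\le(L\eta,\eta)+2c_0\|\eta\|^2$ because
$\varphi\le3c_0/2$.
\end{proof}

\begin{prpstn}\label{p2}
There is $\kappa=\kappa(c_0)>0$ such that, whenever $\alpha\le\alpha_0$ and
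$\epsilon^2T\|\Phi\|_{\xHS}^2\le\kappa\alpha^2$,
$$\xP(\tau_\alpha^\epsilon\le T)\le
\exp\left(-\frac{\kappa\alpha^2}{\epsilon^2T\|\Phi\|_{\xOp}^2}\right).$$
\end{prpstn}

\begin{proof}
Take $\kappa=\min\left(2\nu/K,\nu^2/(2K^2)\right)$ and write
$\tau=\tau_\alpha^\epsilon\wedge T$. Since $F$ is a polynomial in $\mathbf{M}$
and $\mathbf{H}$, the scalar It\^o formula shows that \eqref{ito} also holds
for $G=F$. By \eqref{mod} and translation invariance, Lemma \ref{well} applies
to $u(t)$ for $t\le\tau$, with $\rho\le\alpha$. Hence the martingale
$N_t=\epsilon\int_0^{t\wedge\tau}F'(u)\,dW$ satisfies
$$F(u(\tau))\le N_T+\frac K2\epsilon^2T\|\Phi\|_{\xHS}^2\le N_T+\nu\alpha^2$$
and
$$\langle N\rangle_T=\epsilon^2\int_0^\tau\sum_i\left(F'(u)\Phi e_i\right)^2ds
\le V:=K^2\alpha^2\epsilon^2T\|\Phi\|_{\xOp}^2.$$
If $\tau_\alpha^\epsilon\le T$, then $\rho=\alpha$ at time $\tau$. In that
case $F(u(\tau))\ge2\nu\alpha^2$, and so $N_T\ge\nu\alpha^2$. Since
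$\xE\exp\left(\lambda N_T-\lambda^2\langle N\rangle_T/2\right)\le1$, Markov's
inequality with $\lambda=\nu\alpha^2/V$ gives
$$\xP(\tau_\alpha^\epsilon\le T)\le\xP(N_T\ge\nu\alpha^2)
\le\exp\left(-\frac{\nu^2\alpha^4}{2V}\right),$$
and the result follows from the choice of $\kappa$.
\end{proof}

As $\|\Phi_n\|_{\xOp}\le1$, we obtain the following corollary, which completes
the proof of part (ii).

\begin{crllr}\label{c1}
Let $\alpha\le\alpha_0$ and $T>0$. For every $n$, we have
$\xP(\tau_\alpha^{n,\epsilon}\le T)\le
\exp\left(-\kappa\alpha^2/(\epsilon^2T)\right)$ as soon as
$\epsilon^2T\|\Phi_n\|_{\xHS}^2\le\kappa\alpha^2$. Consequently
$$\limsup_{n\to\infty}\limsup_{\epsilon\to0}\epsilon^2
\log\xP(\tau_\alpha^{n,\epsilon}\le T)\le-\frac{\kappa\alpha^2}{T}.$$
\end{crllr}

For the lower bound, it is enough to give the solution more mass than any
function in the neighborhood has. This does not involve the orthogonality
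conditions. It therefore applies to every $\alpha>0$, however the parameters
$c^\epsilon>0$ and $x^\epsilon$ are continued after
$\tau_{\alpha_0}^\epsilon$.

\begin{prpstn}\label{p3}
For every $\alpha>0$ there is a constant $C(\alpha,c_0)$, which is
$O(\alpha^2)$ as $\alpha\to0$, such that for all $T>0$
$$\liminf_{n\to\infty}\liminf_{\epsilon\to0}\epsilon^2
\log\xP(\tau_\alpha^{n,\epsilon}\le T)\ge-\frac{C(\alpha,c_0)}{T}.$$
\end{prpstn}

\begin{proof}
Since $\|\varphi_c\|=\sqrt6\,c^{3/4}$, there is a unique $b>0$ such that
$\|\varphi_{c_0+b}\|=\|\varphi_{c_0+\alpha}\|+2\alpha$, and $b=O(\alpha)$ as
$\alpha\to0$. If $\tau_\alpha^{n,\epsilon}>T$, then
$\|u^n(T)\|<\|\varphi_{c_0+\alpha}\|+\alpha$. On $E_{b,\alpha}$, however,
$$\|u^n(T)\|>\|\varphi_{c_0+b}\|-\alpha=\|\varphi_{c_0+\alpha}\|+\alpha.$$
Hence $E_{b,\alpha}\subset\{\tau_\alpha^{n,\epsilon}\le T\}$, and Theorem
\ref{shift} gives the result with $C(\alpha,c_0)=\Gamma(b)b^2$.
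\end{proof}

This proves part (iii), and Theorem \ref{main} is established. Corollary
\ref{c1} and Proposition \ref{p3} show in addition that, for small $\alpha$,
the upper and lower rates are both of order $\alpha^2/T$, with constants
depending only on $c_0$.

\begin{thebibliography}{99}

\bibitem{Be} T.~B. Benjamin, The stability of solitary waves,
{\it Proc. Roy. Soc. London A} {\bf 328} (1972), 153--183.

\bibitem{BS} J.~L. Bona and R. Smith, The initial-value problem for the
Korteweg-de Vries equation, {\it Philos. Trans. Roy. Soc. London A} {\bf 278}
(1975), 555--601.

\bibitem{BSS} J.~L. Bona, P.~E. Souganidis and W.~A. Strauss, Stability and
instability of solitary waves of Korteweg-de Vries type,
{\it Proc. Roy. Soc. London A} {\bf 411} (1987), 395--412.

\bibitem{dBD1} A. de Bouard and A. Debussche, On the stochastic Korteweg-de
Vries equation, {\it J. Funct. Anal.} {\bf 154} (1998), 215--251.

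\bibitem{dBD2} A. de Bouard and A. Debussche, Random modulation of solitons
for the stochastic Korteweg-de Vries equation, {\it Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} {\bf 24} (2007), 251--278.

\bibitem{dBD3} A. de Bouard and A. Debussche, Soliton dynamics for the
Korteweg-de Vries equation with multiplicative homogeneous noise,
{\it Electron. J. Probab.} {\bf 14} (2009), 1727--1744.

\bibitem{dBG} A. de Bouard and E. Gautier, Exit problems related to the
persistence of solitons for the Korteweg-de Vries equation with small noise,
{\it Discrete Contin. Dyn. Syst.} {\bf 26} (2010), 857--871; arXiv:0801.3894.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, {\it Random Perturbations of
Dynamical Systems}, Springer, New York, 1984.

\bibitem{GHW} B. Gess, D. Heydecker and Z. Wu, Landau-Lifshitz-Navier-Stokes
equations: large deviations and relationship to the energy equality,
arXiv:2311.02223.

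\bibitem{HZ} J. Holmer and K.~Z. Zhang, A closed speed--position SDE for KdV
solitons under multiplicative noise, arXiv:2611.37818.

\bibitem{NP} F. Natali and A. Pastor, The fourth-order dispersive nonlinear
Schr\"odinger equation: orbital stability of a standing wave,
arXiv:1506.00023.

\bibitem{St} C.~A. Stuart, Lectures on the orbital stability of standing waves
and application to the nonlinear Schr\"odinger equation, {\it Milan J. Math.}
{\bf 76} (2008), 329--399.

\bibitem{We} M.~I. Weinstein, Lyapunov stability of ground states of nonlinear
dispersive evolution equations, {\it Comm. Pure Appl. Math.} {\bf 39} (1986),
51--67.

\bibitem{WH} R.~W.~S. Westdorp and H.~J. Hupkes, Stability of stochastically
forced solitons in the Korteweg-de Vries equation, arXiv:2504.17407.

\end{thebibliography}

\end{document}
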